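# On the Complexity of Stable PPS Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

A weighted sample that is kept over time should follow the data, but replacing its members has a cost. Cohen, Cormode, Duffield and Lund formalized this tradeoff for PPS (probability proportional to size) sampling. For $n$ entries, they compute a stable distribution in $O(n\log n)$ time and maintain it under single-entry modifications in amortized polylogarithmic time.

We determine the complexity of both problems and of all the cases between them. If each step modifies at most $s$ weights, then step $t$ can be carried out deterministically in worst-case time $O(n/t+s\log(1+n/s))$, with linear space and no preprocessing. The price of change, or the budget for it, may be different in every step. A coordinated sample is maintained with constant extra time per replaced entry. We prove a matching lower bound in the algebraic model, for every batch size and every number of steps.

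## 1 Introduction

Monitoring systems often track a weighted random sample of their keys. When the weights drift, the minimum-variance sample drifts with them, and each replaced key takes its history with it. The *stable* PPS distributions of Cohen et al. [5] are the best compromises between low variance and few replacements.

The main theorem of [5] (Theorem 4.1 there) computes a stable distribution, or a description of the whole tradeoff, in $O(n\log n)$ time. Its incremental counterpart (Theorem 4.2 there) handles one modified weight in amortized $\operatorname{poly}\log n$ time, at a fixed price of change. The amortization comes from the fact that one modification can alter almost all the probabilities. The algorithm of [5] keeps entries in sorted groups, which must then be merged.

We avoid merging by storing the probabilities only through a measure on the weight-to-probability ratios. A stable move erases one tail of this measure and overwrites the other with a measure that depends on the weights alone. Both operations can be done lazily, however many entries are affected.

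**Contributions:**

- *The tradeoff of a fixed instance* (Theorem 4.1). The $t$-th query on the tradeoff takes $O(n/t+\log n)$ time, whether it specifies a price, a changeout or a fitness. One stable distribution therefore takes $O(n)$ time, and $m\le n$ points of the tradeoff take $O(n\log(1+m))$ time.

- *Incremental updates* (Theorem 4.2). With batches of $s$ modifications, step $t$ takes $O(n/t+s\log(1+n/s))$ time in the worst case. For single modifications this is $O(\log n)$ per step once the input has been absorbed. For $s=n$ it is $O(n)$.

- *Optimality* (Theorem 5.1). Any algorithm needs $\Omega(n\log(1+m)+ms\log(1+n/s))$ time for $m$ steps, which is the sum of our upper bounds. This holds for every sample size and every fixed positive price, even with randomization. The bound for a fixed instance is also tight.

## 2 Relation to earlier algorithms

The description of stable distributions by two thresholds, and the functions $\Delta^\pm$ used below, are due to [5]. We quote bounds and theorem numbers from its arXiv version, and we know of no later improvement to the incremental bound.

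A single stable distribution is a separable convex resource allocation problem. Median search on breakpoints solves many such problems in linear time [2, 13]. Applied to the subproblems isolated in [5], it gives linear time for one changeout budget, so we do not regard that special case as new. Minamikawa and Shioura [10] study discrete allocation under an $L_1$ constraint. These works treat one instance at a time. Carra and Neglia [3] maintain Euclidean projections onto the capped simplex, with a coordinated sample, in amortized logarithmic time. Their problem has no changeout term.

We borrow several data structuring ideas:

- Sorting only as far as the queries justify is deferred data structuring [4, 8, 14], where bounds of the form $n\log m+m\log n$ originate.
- Controlling buckets by always treating the largest one goes back to [6, 9].
- Descending two search trees together follows Overmars and van Leeuwen [12].
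- Global rebuilding is from [11].

Our lower bounds are in the tradition of Ben-Or [1].

## 3 Model

A *state* consists of weights $\boldsymbol w\in[0,\infty)^n$ and a distribution $\boldsymbol p$. Here a *distribution* is a vector in $[0,1]^n$ whose entries sum to a fixed $k\in(0,n)$.

**Fitness function:** The *cost* of a distribution $\boldsymbol q$ is
$$V(\boldsymbol q)=\sum_{i:\,w_i>0} w_i^2/q_i\in[0,\infty].$$
This is the negated fitness of [5]. Up to an additive constant, it is the sum of the Horvitz–Thompson variances.

**Distance function:** The *changeout* of $\boldsymbol q$ is $\|\boldsymbol q-\boldsymbol p\|_1$. A distribution is *$\alpha$-stable* for a price $a\ge0$ if it minimizes $V(\boldsymbol q)+a\|\boldsymbol q-\boldsymbol p\|_1$. It is *$\Delta$-stable* for a budget $D\ge0$ if it minimizes $V$ subject to changeout at most $D$.

As in [5], the sample is $S=\{i:\xi_i\le p_i\}$, where the permanent random numbers $\xi_i$ are independent and uniform in $(0,1)$. For inputs chosen independently of these numbers, the expected number of entries that join or leave $S$ equals the changeout.

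### Problem formulations

**Queries:** A query gives a price or a budget. The answer consists of the changeout and the cost of a corresponding stable distribution $\boldsymbol q$, and two thresholds that determine each $q_i$ from $(w_i,p_i)$ in constant time. A *target query* gives a value $v$ and asks for the distribution of least changeout with cost at most $v$, if there is one.

**Steps:** Fix a batch size $1\le s\le n$. A step overwrites at most $s$ weights and then makes one price or budget query. It may then *move*, that is, replace $\boldsymbol p$ by the answer $\boldsymbol q$. Finally, it reads at most $s$ of the current probabilities. We write $\Lambda=\log_2(1+n/s)$.

**Computation:** Like [5], we use exact real arithmetic, comparisons, and real roots of nonzero polynomials of degree at most four, all at unit cost. The lower bounds hold for algebraic computation trees with these operations and arbitrary real constants.

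## 4 Stable PPS sample

We first restate the threshold structure of [5] in a form that covers zero weights and zero probabilities. For $y\in[-1,\infty]$, write $y_+=\max\{y,0\}$ and define
$$g_i(y)=\begin{cases}\min\{1,w_i/y\}& w_i>0,\ y>0,\\ 1& w_i>0,\ y\le0,\\ (-y)_+& w_i=0.\end{cases}$$
Each $g_i$ is continuous and nonincreasing, with $g_i(-1)=1$ and $g_i(\infty)=0$. Put
$$\Delta^+(y)=\sum_i(g_i(y)-p_i)_+,\qquad \Delta^-(y)=\sum_i(p_i-g_i(y))_+ .$$
The first function falls from $n-k$ to $0$, and the second rises from $0$ to $k$.

A pair $(L,U)$ with $-1\le L\le U\le\infty$ and $U\ge0$ is *balanced* if $\Delta^-(L)=\Delta^+(U)$. We denote this common value by $x$, and associate with the pair the vector
$$q_i=\max\{g_i(U),\min\{p_i,g_i(L)\}\}.\tag{1}$$
Some entries rise, by $x$ in total, and others fall, by $x$ in total. So $\boldsymbol q$ is a distribution with changeout $2x$. The pair $(-1,\infty)$ gives $\boldsymbol q=\boldsymbol p$.

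**Lemma 4.1.** *If $(L,U)$ is balanced and $U<\infty$, then $\boldsymbol q$ is $\alpha$-stable for $a=(U^2-L_+^2)/2$ and $\Delta$-stable for $D=2x$. If $a=0$, it is $\Delta$-stable for every $D\ge2x$.*

**Proof.** Let $f_i(z)=w_i^2/z$, with $f_i\equiv0$ when $w_i=0$. For finite $y$, the point $g_i(y)$ minimizes the convex function $f_i(z)+y_+^2z$ on $[0,1]$. Consider
$$F_i(z)=f_i(z)+U^2(z-p_i)_+-L_+^2(p_i-z)_+ .$$
It is convex because $L_+\le U$. Its minimum on $[p_i,1]$ is attained at $\max\{p_i,g_i(U)\}$, and its minimum on $[0,p_i]$ is attained at $\min\{p_i,g_i(L)\}$. Since $g_i(U)\le g_i(L)$, at least one of these points is $p_i$, and the other is $q_i$. Hence $q_i$ minimizes $F_i$.

For any distribution $\boldsymbol q'$, the total rise equals the total fall. Therefore $\sum_iF_i(q_i')=V(\boldsymbol q')+a\|\boldsymbol q'-\boldsymbol p\|_1$. This proves $\alpha$-stability, and the claims about budgets follow. ∎

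The multiplier $U^2-L^2$ used in [5] is $2a$ in our normalization.

**The two measures:** Give each entry a mass $c_i$, a floor $b_i$ and a position $r_i$:
$$(c_i,b_i,r_i)=\begin{cases}(w_i,\ w_i,\ w_i/p_i)&w_i>0,\\ (1,\ -1,\ -p_i)&w_i=0.\end{cases}$$
We allow $r_i=\infty$. In all cases $p_i=g_i(r_i)$ and $r_i\ge b_i$. With $\delta_y$ denoting a unit mass at $y$, define
$$\nu=\sum_i c_i\delta_{b_i},\qquad \mu=\sum_{i:\,r_i\ne0}c_i\delta_{r_i}.$$

Let $H_b(y)$ equal $1/b-1/y$ if $0<b<y$, equal $\min\{y,0\}-b$ if $b<\min\{y,0\}$, and equal $0$ otherwise. Then $(p_i-g_i(y))_+=c_iH_{r_i}(y)$ and $1-g_i(y)=c_iH_{b_i}(y)$. Consequently
$$\Delta^-(y)=\int H_b(y)\,d\mu(b),\qquad \Delta^+(y)=n-k+\int H_b(y)\,d(\mu-\nu)(b).\tag{2}$$

The next lemma shows that a move can be applied to $\mu$ without knowing which entry lies where.

**Lemma 4.2.** *After a move by a balanced pair with $U<\infty$, the new measure $\mu'$ is obtained from $\mu$ as follows.*

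1. *Erase $\mu$ on $[-1,L)$, and replace it by $\nu$ on $(U,\infty]$.*
2. *Add mass $(\mu-\nu)((U,\infty])$ at $U$.*
3. *Add mass $\mu((0,L))$ at $L$ if $L>0$, and mass $\mu([-1,L))$ at $L$ if $L<0$.*

*The new cost is $V(\boldsymbol q)=\int_{y>0}y\,d\mu'(y)$.*

**Proof.** Since $g_i$ is monotone, (1) can be written as
$$q_i=g_i(\operatorname{cl}(r_i)),\qquad \operatorname{cl}(y)=\min\{U,\max\{L,y\}\}.$$
Positions in $[L,U]$ do not change. An entry with $r_i<L$ goes to $L$ if $w_i>0$, and to $\min\{L,0\}$ if $w_i=0$.

An entry with $r_i>U$ has positive weight and goes to $\max\{w_i,U\}$. Every entry with $w_i>U$ is of this kind, because $r_i\ge w_i$. So the mass that stays above $U$ is exactly the restriction of $\nu$, and the remaining mass of these entries lands on $U$.

Finally, for $w_i>0$, the term $w_i^2/q_i$ is $c_i$ times the new position. ∎

**Example.** Let $k=3$, $\boldsymbol w=(0,1,2,4,6,12)$ and $p_i=1/2$ for all $i$. Then
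$$\mu=\delta_{-1/2}+\delta_2+2\delta_4+4\delta_8+6\delta_{12}+12\delta_{24}.$$
The pair $(5/2,10)$ is balanced with $x=3/5$, and gives $\boldsymbol q=(0,\frac25,\frac12,\frac12,\frac35,1)$. Above $10$, the measure $\mu$ has mass $18$ and $\nu$ equals $12\delta_{12}$. Hence
$$\mu'=\delta_{5/2}+2\delta_4+4\delta_8+6\delta_{10}+12\delta_{12}.$$

### 4.1 Computing the stability/fit tradeoff

**Theorem 4.1.** *For a fixed state, any online sequence of price, budget and target queries can be answered deterministically in $O(n)$ space, with no preprocessing, so that the $t$-th query takes $O(n/t+\log n)$ time.*

#### The bucket tree

We represent the measures by *records*. A record has a finite key, a $\mu$-mass and a $\nu$-mass, and each measure is the sum of the corresponding masses placed at the keys. Keys may repeat, and in Section 4.2 masses may be negative. The mass $\mu(\{\infty\})$ is stored separately. One massless record has key $0$. Initially there are $N\le2n+1$ records.

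The *moments* of a set of records are the sums of mass times $\text{key}^j$ for $j\in\{-1,0,1\}$. They are taken separately for the two masses and for positive and negative keys, so there are twelve of them. By (2), the moments of the records with key at most $y$ determine $\Delta^\pm(y)$. Since $H_y(y)=0$, it does not matter which records with key exactly $y$ are included.

On an interval with no key in its interior, each of $\Delta^\pm$ has the form $A+A'y$ (for $y\le0$) or $A+A'/y$ (for $y\ge0$). By Lemma 4.2, the cost of a balanced pair is determined by the moments of the records below $L$, in $[L,U]$, and above $U$.

Records are kept in unsorted *buckets*, which are the leaves of a balanced search tree. Each internal node has a separator that lies weakly between the keys to its left and those to its right. Each node stores the moments and the largest bucket size of its subtree. We start with a single bucket. After each query or step, we halve a largest bucket by linear-time median selection, unless all buckets are singletons.

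**Lemma 4.3.** *Suppose that between consecutive halvings at most $\sigma\ge1$ records are inserted and any number are deleted. After round $t$, every bucket has size $O(N/t+\sigma\log(1+t))$.*

The proof is in Appendix A. Let $h$ be the height of the tree and $B$ the largest bucket size. The records below a given key form $O(h)$ subtrees and part of one bucket, so their moments can be found in $O(h+B)$ time.

A *cursor* performs a binary search in this structure. It holds an interval, initially $[-1,\infty]$, and the moments of the records it has passed on its left. It offers a pivot in the interval, at which $\Delta^\pm$ are known, and can be told to keep the part to the left or to the right of that pivot.

In the tree, the pivot is the current separator. In a bucket, it is the median of the remaining records, so at most half of them survive each instruction. When no records remain, the cursor *stops*, and it then knows formulas for $\Delta^\pm$ on its whole interval. The total work of a cursor is $O(h+B)$.

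#### Computing an $\alpha$-stable distribution

Let $U_a(y)=\sqrt{y_+^2+2a}$ and
$$G(y)=\Delta^+(U_a(y))-\Delta^-(y).$$
This function is continuous and nonincreasing, with $G(-1)\ge0$ and $G(\infty)=-k$. For any root $L$, the pair $(L,U_a(L))$ is balanced, and by Lemma 4.1 it answers the query. We avoid a nested search by looking for both thresholds at once.

**Lemma 4.4.** *A root of $G$ can be found in $O(h+B)$ time.*

**Proof.** Let $L^*$ be the largest root, and let $U^*=U_a(L^*)$. We run two cursors, with intervals $I\ni L^*$ and $J\ni U^*$. Their pivots $l$ and $u$ always allow one of them to advance:

| | $\Delta^+(u)\ge\Delta^-(l)$ | $\Delta^+(u)<\Delta^-(l)$ |
|---|---|---|
| $u\ge U_a(l)$ | $L^*\ge l$ | $U^*\le u$ |
| $u<U_a(l)$ | $U^*\ge u$ | $L^*\le l$ |

In the upper left case $G(l)\ge0$, and in the lower right case $G(l)<0$.

In the upper right case, $U^*>u$ would imply $L^*>l$. Then $\Delta^+(U^*)\le\Delta^+(u)<\Delta^-(l)\le\Delta^-(L^*)$, contradicting $G(L^*)=0$.

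In the lower left case, $U^*<u$ would give some $y\in(L^*,l)$ with $U_a(y)=u$. Then $G(y)\ge\Delta^+(u)-\Delta^-(l)\ge0$, contradicting the maximality of $L^*$.

Suppose the first cursor has stopped. If $u\notin U_a(I)$, we know on which side of $u$ the point $U^*$ lies. Otherwise $u=U_a(y)$ for some $y\in I$, and the sign of $G(y)$ decides. Similarly, if the second cursor has stopped, then either $U_a(l)\notin J$ or we can evaluate $G(l)$. So each instruction is chosen in constant time.

When both cursors have stopped, we have a formula for $G$ on the interval $\{y\in I:U_a(y)\in J\}$, which contains $L^*$. If this interval is a point, we are done. If it lies in $[-1,0]$, the formula is linear. Otherwise it is
$$G(y)=A+A'/U_a(y)+A''/y,\qquad A',A''\ge0 .$$
If $A'=A''=0$, every point of the interval is a root. If not, then $A<0$, and the root satisfies the quartic $(Ay+A'')^2(y^2+2a)=(A'y)^2$. We test its at most four real solutions. ∎

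#### Computing a $\Delta$-stable distribution

First answer the query for price $0$, obtaining a pair $(L_0,U_0)$ with value $x^*$. If $D\ge2x^*$, return this pair. If $D=0$, return $(-1,\infty)$. Otherwise use one cursor to solve $\Delta^-(L)=D/2$ and another to solve $\Delta^+(U)=D/2$. Monotonicity gives $L<L_0\le U_0<U<\infty$, so Lemma 4.1 applies. The time is again $O(h+B)$.

#### From fitness to changeout

Let $V^*(x)$ be the optimal cost for budget $2x$. It is convex and nonincreasing. By strict convexity, every global minimizer of $V$ agrees with the distribution of $(L_0,U_0)$ on the entries of positive weight. That distribution raises only such entries, so every global minimizer has changeout at least $2x^*$. Thus $V^*$ is strictly decreasing on $(0,x^*]$. Targets $v\ge V(\boldsymbol p)$ and $v<V^*(x^*)$ are immediate, and for the others we must solve $V^*(x)=v$.

A *cell* consists of two balanced pairs with $L_1\le L_2\le U_2\le U_1$, together with their costs. It holds the list of records with keys in $(L_1,L_2)$, the list with keys in $(U_2,U_1)$, and the moments of the three remaining ranges. Its size is the total length of the two lists. The root cell has the pairs $(-1,\infty)$ and $(L_0,U_0)$.

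To split a cell, take the median key of its longer list as one threshold. Then find a balancing threshold in the closure of the other interval, by repeated median selection in the other list. The new pair divides the cell into two cells, each of at most $3/4$ of its size. The time is linear in the size.

With each query we permanently split a largest leaf cell, found with a heap. Suppose that after $t$ splits the largest leaf has size $B'>0$. Then all $t$ split cells had size at least $B'$. Cells with sizes in $[(4/3)^jB',(4/3)^{j+1}B')$ cannot be nested, so their lists are disjoint. Therefore
$$t\le\sum_{j\ge0}(3/4)^jN/B'=4N/B'.$$

A target query descends the hierarchy, which has depth $O(\log n)$, by comparing $v$ with the stored costs. From the leaf it continues with temporary splits, whose costs decrease geometrically. In the final cell both lists are empty. By Lemma 4.2 and (2), the cost there has the form
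$$V^*(x)=A+\frac{W_1^2}{P_1-x}+\frac{W_2^2}{P_2+x},$$
with coefficients given by the moments. It remains to solve a quadratic equation. The query takes $O(n/t+\log n)$ time.

For a fixed state the bucket tree has $h=O(\log n)$, and Lemma 4.3 gives $B=O(n/t+\log n)$. Together with the preceding procedures, this proves Theorem 4.1. ∎

### 4.2 Incrementally maintaining the stable PPS distribution

**Theorem 4.2.** *For every $1\le s\le n$, a deterministic algorithm with $O(n)$ space and no preprocessing carries out step $t$ in worst-case time*
$$O\big(n/t+s\log(1+n/s)\big).$$
*Given the numbers $\xi_i$, it also maintains the sample explicitly, in additional time $O(C_t)$, where $C_t$ entries join or leave the sample in step $t$.*

**Proof.** Let $K=\lceil n/s\rceil$. We describe the first $3K$ steps. Appendix A removes this restriction and treats the sample.

*Individual probabilities.* We keep a complete binary tree over the indices. Leaf $i$ holds $w_i$ and a number $\rho_i$ with $p_i=g_i(\rho_i)$, initially $\rho_i=r_i$. A move must apply the clamp $\operatorname{cl}$ to every $\rho_i$. A composition of clamps is a clamp, possibly onto a single point, and is computed in constant time. So each node can hold one pending clamp, and a move only touches the root.

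To read or modify $s$ entries, we mark their paths upwards, stopping at nodes already marked, and then push the pending clamps down through the marked nodes. There are $O(s\Lambda)$ such nodes: $O(s)$ in the top $\lceil\log_2s\rceil$ levels, and at most $s$ in each later level. When $w_i$ is modified, $p_i$ is retained and $\rho_i$ is reset to the new position $r_i$.

*Modifications.* Knowing $p_i$, we know the old and new contributions of entry $i$ to $\mu$ and $\nu$. We insert at most four records into the bucket tree. Two have negative mass and cancel the old contributions, and two supply the new ones. A contribution at $\infty$ changes the separately stored number instead.

*Moves.* We compute the two added masses of Lemma 4.2 from moments. We then set the $\mu$-mass of every record with key below $L$ to zero, and that of every record with key above $U$ to its $\nu$-mass. We also set $\mu(\{\infty\})=0$. Finally we insert at most two records for the added masses. A move with $U=\infty$ does nothing.

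The two range assignments scan at most two buckets and place a tag, *erase* or *copy*, on $O(h)$ subtrees. A tag updates the moments of a node in constant time, since the $\mu$-moments become either zero or the $\nu$-moments. A later tag supersedes an earlier one. Tags are pushed down whenever a node is entered or rotated.

Inside a bucket, records are listed in order of arrival, and the pending tag applies to those before a marker. A new tag moves the marker to the end of the list. Thus an insertion takes $O(h)$ time and needs no scan. Pending tags are resolved when a bucket is scanned or halved.

*Time.* Queries are answered as in Section 4.1. Those procedures use only the moments and the monotonicity of $\Delta^\pm$, so negative masses do not affect them.

A step inserts at most $\sigma=4s+2$ records and creates at most one bucket. For $t\le3K$ there are therefore $O(n)$ records, and $h=O(\Lambda)$. Lemma 4.3 gives $B=O(n/t+s\Lambda)$. A step consists of $O(s)$ insertions, $O(s\Lambda)$ work in the index tree, and a constant number of operations of cost $O(h+B)$. The $O(n)$ initialization is part of step 1. ∎

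The setting of the incremental theorem of [5] is the following special case.

**Corollary 4.5.** *After $O(n\log n)$ preprocessing, an $\alpha$-stable distribution can be maintained in worst-case $O(\log n)$ time per modification. For inputs independent of the $\xi_i$, the same bound holds for maintaining the sample, in expectation and with probability $1-n^{-\omega(1)}$.*

**Proof.** Take $s=1$. The preprocessing consists of one move at price $a$ and $n$ idle steps.

Let $(L,U_a(L))$ and $(L',U_a(L'))$ be the pairs of two consecutive moves. Every unmodified entry has $g_i(U_a(L))\le p_i\le g_i(L)$. If $L'\ge L$, no unmodified entry rises. If $L'\le L$, none falls. In either case $x\le1$. So $C_t$ is a sum of independent indicators with mean at most $2$, and $\Pr[C_t\ge j]\le2^j/j!$. ∎

## 5 Lower bounds

**Theorem 5.1.** *Let $n$ be sufficiently large, $0<k<n$, $1\le s\le n$ and $m\ge1$.*

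*(a) For every fixed $a>0$, carrying out $m$ steps requires worst-case total time $\Omega(n\log(1+m)+ms\Lambda)$. This holds even if every step moves at price $a$ and only one probability is reported per step.*

*(b) Reporting the optimal costs for $m$ budgets on a fixed state requires worst-case total time $\Omega(n\log(1+m)+m\log n)$.*

*The constants are absolute. Both bounds also hold for randomized algorithms whose whole output is correct with probability at least $1/2$.*

Both proofs count the formulas that an algorithm must be able to evaluate.

**Lemma 5.2.** *Let $R_1,\dots,R_M$ be distinct vectors of rational functions of the input $\boldsymbol z$, defined on open balls $O_1,\dots,O_M$ respectively. A randomized computation tree that outputs $R_j(\boldsymbol z)$ with probability at least $1/2$, for every $j$ and every $\boldsymbol z\in O_j$, has depth $\Omega(\log M)$.*

**Proof.** Choose a ball uniformly, and then a uniform point in it. By averaging, some deterministic tree of the same depth $d$ is correct on a set of positive measure in at least $M/2$ balls.

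These sets are semialgebraic, and semialgebraic functions are analytic on a dense open set. So each of these balls contains a smaller ball on which the tree is correct, follows a single path, and computes only analytic functions that are algebraic over $\mathbb R(\boldsymbol z)$. Embed the field generated by these functions in a fixed algebraic closure of $\mathbb R(\boldsymbol z)$, by an embedding that fixes $\mathbb R(\boldsymbol z)$.

Along a given path, the image of an arithmetic result is determined by the earlier images. The image of a root has at most four possibilities. The outputs are rational functions and are fixed by the embedding. So one path accounts for at most $4^d$ of the $R_j$. There are at most $3^d$ paths, and hence $M/2\le12^d$. ∎

#### The hard instances

Call entry $n$ the *probe* and the other entries *light*. Fix $1\le\ell\le n-2$ and a small $\eta>0$, and put $y_j=1+j\eta/(\ell+1)$.

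Form $n_0=\lfloor(n-1)/(\ell+1)\rfloor$ blocks of $\ell+1$ light entries. An *assignment* distributes the levels $0,\dots,\ell$ bijectively within each block, and gives level $\ell$ to the leftover light entries. The number of assignments is $M=((\ell+1)!)^{n_0}$, so
$$\log M=\Omega(n\log(1+\ell)).$$

All light entries have the same probability $\pi$, initially $k/n$, and have weights $\pi z_i$. The vector $\boldsymbol z$ ranges over a small ball around the point $\boldsymbol z^*$, where $z_i^*=(y_j+y_{j+1})/2$ for an entry of level $j$.

For $1\le j\le\ell$, let $A_j$ be the set of the $n_0j$ light entries of level below $j$, and put
$$Z_j=\sum_{i\in A_j}z_i,\qquad x_j=\pi\sum_{i\in A_j}(1-z_i^*/y_j).$$
The numbers $x_j$ do not depend on the assignment, while the sets $A_j$ determine it. All weights below are positive, so the stable distributions are unique.

#### Proof of (a)

Take $\ell=\min\{m,K,n-2\}$, where $K=\lceil n/s\rceil$. Choose $\eta$ so small that
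$$(1+\eta)^4\le1+2a,\qquad k-(n-1)\tfrac kn(1+\eta)^{-m}<1 .$$
The second condition will keep the probability of the probe below $1$. Note that if all positions lie in some interval $[L,U_a(L)]$, then a move at price $a$ changes nothing.

*One round.* The round starts with the light entries as above and the probe at position $1$. In its $j$-th step, for $j=1,\dots,\ell$, we set the weight of the probe to the constant
$$v_j=(k-(n-1)\pi+x_j)\,U_a(y_j).$$
Consider the equation
$$\frac{v_j}{U_a(L)}+\pi\sum_{i<n}\min\{1,z_i/L\}=k.\tag{3}$$
Its left side is continuous and strictly decreasing in $L>0$. At $\boldsymbol z=\boldsymbol z^*$ the root is $y_j$. So on a small enough ball, the roots satisfy $1<L_1<\dots<L_\ell<1+\eta$, and $A_j=\{i<n:z_i<L_j\}$.

By induction, $(L_j,U_a(L_j))$ is the balanced pair of step $j$. Indeed, all light positions lie below $1+\eta\le U_a(L_j)$, so (1) gives the light entries the probabilities $\pi\min\{1,z_i/L_j\}$. It raises the probe to $q_n=v_j/U_a(L_j)$. By (3), these probabilities sum to $k$.

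From the reported $q_n$ we recover, in constant time,
$$L_j=\sqrt{(v_j/q_n)^2-2a},\qquad \pi Z_j=L_j\big(k-q_n-\pi(n-1-n_0j)\big).$$
The linear forms $\pi Z_1,\dots,\pi Z_\ell$ in the weights identify the assignment.

*Starting another round.* Put $\pi'=\pi/(1+\eta)$. At most $2K+2$ steps prepare a new round, with $\pi'$ in place of $\pi$:

1. Set all light weights to $\pi(1+\eta)$. Their positions enter $[1+\eta,(1+\eta)^2]\subseteq[L_\ell,U_a(L_\ell)]$, so nothing moves.
2. Set the weight of the probe to $(k-(n-1)\pi')\,U_a((1+\eta)^2)$. The pair with $L=(1+\eta)^2$ is balanced, and all light probabilities become $\pi'$.
3. Set the weight of the probe to $k-(n-1)\pi'$, and then load fresh light weights $\pi'z_i'$. All positions stay in $[1,(1+\eta)^2]\subseteq[1,U_a(1)]$, so nothing moves.

*Counting.* Thus $m$ steps contain $R=\Omega(1+m/K)$ rounds with independently chosen assignments. The only inputs that are not constants are the light weights loaded at the start of each round. With $O(m)$ extra operations, the algorithm evaluates $M^R$ distinct vectors of linear forms on open balls. By Lemma 5.2, its time is at least
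$$\Omega\big((1+m/K)\,n\log(1+\ell)\big)-O(m).$$

For $m\le K$ the first term is $\Omega(n\log(1+m))$, and for $m>K$ it is $\Omega(ms\Lambda)$. Since $\log(1+u)/u$ is decreasing, in each case this is the dominant term of the claimed bound. The $O(m)$ is absorbed because $s\Lambda\ge\log_2(1+n)$. ∎

#### Proof of (b)

Take $\ell=\min\{m,n-2\}$ and $\pi=k/n$, and give the probe weight $4\pi$. Choose $\eta<1$ so small that $x_j<\min\{\pi,1-\pi\}$ for all $j$.

For budget $2x$ with $x$ near $x_j$, the balanced pair is
$$L=\frac{\pi Z_j}{\pi n_0j-x},\qquad U=\frac{4\pi}{\pi+x}.$$
Here $L$ is near $y_j$ and $U>2$. The cost is
$$\frac{16\pi^2}{\pi+x}+\frac{\pi^2Z_j^2}{\pi n_0j-x}+\pi\sum_{i<n,\ i\notin A_j}z_i^2.\tag{4}$$

Suppose $m\le n$. Query the budgets $2x_1,\dots,2x_\ell$. Since $0<x_j<\pi$, the coefficient of $z_i^2$ in (4) differs from $\pi$ exactly when $i\in A_j$. Different assignments therefore give different vectors of polynomials, and Lemma 5.2 gives $\Omega(n\log(1+m))$.

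Suppose $m>n$. Fix $\boldsymbol z=\boldsymbol z^*$ and treat the $m$ budgets as the input. The $\ell=n-2$ functions (4) of $x$ are distinct, because the $j$-th has a pole at $\pi n_0j$. This gives $(n-2)^m$ vectors of rational functions, and the bound $\Omega(m\log n)$.

In each case, the bound obtained is the dominant term. ∎

## 6 Concluding Remarks

Maintaining a stable PPS distribution through $m$ steps of $s$ modifications has complexity
$$\Theta\big(n\log(1+m)+ms\log(1+n/s)\big),$$
and the upper bound needs no amortization. The $O(n\log n)$ bound of [5] is optimal when $\Theta(n)$ points of the tradeoff are wanted, and can be improved whenever $n^{o(1)}$ points suffice.

Our results concern exact real arithmetic. They do not address bit complexity, or algorithms that output only a sample or an approximate distribution. We also obtain the optimal bound for target queries only on a fixed state, and we do not know whether it extends to changing weights.

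## Appendix A: Details of the incremental structure

**Proof of Lemma 4.3.** Let $B_\tau$ be the largest bucket size just before the halving of round $\tau$. Let $\beta=\min_{\tau\le t}B_\tau$, attained in round $t_0$.

Suppose $\beta\ge2$, and consider the sum of $(\text{size}-\beta/3)_+$ over the buckets. It starts at most $N$, and insertions raise it by at most $\sigma$ per round. Each halving lowers it by $\beta/3$, because both halves have size at least $\lfloor\beta/2\rfloor\ge\beta/3$. Hence $\beta\le3N/t+3\sigma$. This bound also holds trivially when $\beta\le1$.

Now let $\Phi$ be the sum of $\exp(\text{size}/(4\sigma))$ over the buckets, and put $E=\exp(B_\tau/(4\sigma))$. The insertions and deletions of round $\tau$ together raise $\Phi$ by at most $E/4$. The halving replaces a term $E$ by two terms whose sum is at most $2e^{1/8}\sqrt E\le3\sqrt E$. The net increase is at most $3\sqrt E-3E/4\le3$. It is also at most $3$ if all buckets are singletons and none is halved.

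After round $t_0$ there are at most $t+1$ buckets, each of size at most $\beta$. So after round $t$,
$$\Phi\le(t+1)e^{\beta/(4\sigma)}+3t.$$
Every bucket then has size at most $\beta+4\sigma\ln(4t+1)$. Removing empty buckets does not affect the argument. ∎

**Maintaining the sample.** Put $\kappa_i=w_i/\xi_i$ if $w_i>0$, and $\kappa_i=-\xi_i$ otherwise. Then $\xi_i\le g_i(y)$ exactly when $y\le\kappa_i$. By (1), a move admits all entries with $\kappa_i\ge U$, evicts all entries with $\kappa_i<L$, and leaves the others as they were. Modifying a weight changes $\kappa_i$ but not membership.

We keep the entries in a second bucket tree, keyed by $\kappa_i$ with ties broken by index, and halved in the same way. Its buckets are linked in order, and empty buckets are removed. Each bucket holds two linked lists, one of its sampled entries and one of its unsampled entries. A bucket is *full*, *void* or *mixed* if all, none or only some of its entries are sampled.

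A *run* is a single mixed bucket, or a maximal sequence of full buckets, or a maximal sequence of void buckets. Each run is represented by its first and last bucket. The runs are stored in a balanced tree with linked leaves that supports splitting and joining in logarithmic time [7]. Changing, halving or removing one bucket affects $O(1)$ runs. Thus a modification takes $O(\Lambda)$ time.

To admit the entries with $\kappa_i\ge U$, we scan the boundary bucket, cut its run just after it, and walk through the runs to its right. A full run is skipped in constant time. In any other run, we transfer the unsampled list of each bucket to the sample. Each bucket visited in this way contributes at least one new member, and no two skipped runs are adjacent. So the walk takes $O(1+C_t)$ time.

We then split off all the runs we walked through, replace them by one full run, and restore maximality at the boundary. Eviction is symmetric. The total time for a move is $O(\Lambda+B+C_t)$.

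**Arbitrarily many steps.** Divide the steps into epochs of $K$ steps. During the first epoch, we run two identical copies of the entire structure. At the start of each later epoch, we freeze one copy and let the other serve the steps. Modifications and the thresholds of moves are logged.

In the background, we read $(\boldsymbol w,\boldsymbol p)$ from the frozen copy in $O(n)$ time, initialize two new copies, and run $K$ idle steps on each. This construction takes
$$O(n\log(1+K)+Ks\Lambda)=O(Ks\Lambda)$$
time. We then replay the log on the new copies. They are now at least $K$ steps old, so replaying step $t$ takes $O(s\Lambda+C_t)$ time.

During step $t$ we devote a sufficiently large multiple of $s\Lambda+C_t$ operations to this queue of work. That covers the work added by the step itself, and a $1/K$ share of the construction. The queue is therefore empty at the end of the epoch, when the new copies replace the old ones.

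No copy ever becomes more than $3K$ steps old. After the first epoch, every copy in service is at least $K$ steps old, so its term $n/t$ is at most $s$. At most four copies exist at any time, and the log has size $O(Ks)=O(n)$. This completes the proof of Theorem 4.2. ∎
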